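# Near-Optimal In-Place Sorting with One Address per Bucket

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu and Chick proved that $n$ elements can be sorted in place with $O(n)$ moves and, with exponentially high probability, $n\lg n+O(n)$ comparisons. They also proved a worst-case bound of $n\lg n+O(n\lg^{(t)}n)$ comparisons and $O(tn)$ moves for every integer $2\le t\le\lg^*n-1$. We give a short proof of both theorems, relying only on heapsort and linear-time in-place selection. Each bucket of elements is controlled by a single integer, the address of its next free cell, and an insertion usually reads only a few low bits of that integer. The buckets are kept in an ordinary binary search tree of fixed height. The randomized comparison bound fails with probability at most $2^{-n}$, and both algorithms always run in $O(n\lg n)$ time.

## 1 Introduction

Sorting $n$ elements requires $n\lg n-O(n)$ comparisons and $\Omega(n)$ moves in the worst case. The question is how closely an *in-place* algorithm can approach both limits at once. Such an algorithm has the input array, one spare element location, and $O(1)$ words of $\Theta(\lg n)$ bits.

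Munro and Raman [MR92] asked whether $O(n\lg n)$ comparisons and $O(n)$ moves suffice in the worst case. Franceschini and Geffert [FG05] showed that they do, and Geffert and Gajdoš [GG11] reduced the comparisons to $n\lg n+O(n\lg\lg n)$. Xu and Chick [XC26, Theorems 3.1 and 3.2] then obtained the two results in the abstract, each with $O(n\lg n)$ arithmetic operations. To our knowledge, theirs is the only previous proof. We reprove both results in full as Theorems 3.1 and 3.2. As in [XC26], repeated values are allowed and the algorithms are unstable.

We write $\lg$ for the binary logarithm, $\lg^{(t)}$ for its $t$-fold iterate, and $\lg^*n$ for the least $i$ with $\lg^{(i)}n\le1$. A swap is three moves. *Time* counts comparisons, moves and arithmetic operations on words, including drawing a random word. All implicit constants are independent of $t$.

We use two published results, both of which [XC26] also uses in some form.

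- **Heapsort** [Wil64] sorts $r$ elements in place in $O(r\lg r)$ worst-case time.
- **Selection** [LW88, GK06], followed by a three-way partition, rearranges $r$ elements in place in $O(r)$ worst-case time so that a prescribed position holds an element that is $\ge$ all earlier ones and $\le$ all later ones.

### 1.1 Technical Overview

The outline is that of [FG05]. Elements are distributed into buckets of polylogarithmic capacity $s$, full buckets are halved, and each bucket is sorted at the end. Finding a bucket costs $\lg(n/s)+O(1)$ comparisons per element, and sorting it costs $\lg s$. Almost nothing is therefore left for finding a free cell in the bucket.

For that purpose each bucket has a cache line, as in [GG11]. The ideas of probing the line at random, or of dividing it into levels of rapidly growing size, are due to [XC26]. Three changes shorten the proof.

- **One address per bucket.** A single integer replaces the segment pointer, the cache counter, and the binary searches for free space in [XC26]. The multilevel cache is then described by one formula, (4) below. We also never test whether a cell holds a buffer element, so we need no pivot and no separate treatment of elements equal to it.
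- **A plain search tree.** The ordered set of [XC26] uses gaps, weight balancing, resizing, a rebuild buffer and a traversal with a bit stack. It can be replaced by the classical density-balanced tree of [IKR81, AL90, BFJ02], whose short analysis we include. Empty nodes need no test during a search, because the buffer elements in them act as $+\infty$, as they do within the frame blocks of [FG05].
- **Parameters fixed once.** All parameters depend on $n$ rather than on the current subproblem, and $s$ is a power of the merging arity. Buckets are then sorted by eleven identical passes with no rounding loss, and the costs of the subproblems simply add.

Section 2 sorts a block using additional memory. Section 3 finds that memory inside the input.

## 2 Sorting with Additional Memory

In this section $n$ exceeds a suitable absolute constant, $v=\lceil n/\lg n\rceil$, and $v/5\le m\le n/4$. Besides the in-place resources, we have:

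- a block $A$ of $m$ *active* elements;
- a block $B$ of $3m$ *buffer* elements, each $\ge$ every active element;
- a vector $V$ of $v$ bits, initially zero, in which reading a bit costs one comparison and flipping it costs one swap.

We must sort $A$, leave the buffer elements in $B$ in any order, and return $V$ to zero. Elements are only permuted, so a cell of $A$ or $B$ without an active element holds a buffer element. A buffer element may have the same value as an active one.

### 2.1 Layout of the Memory

Let $k$ be the least power of two with $k\ge\sqrt{\lg n}$, and put
$$s=k^{11},\qquad \ell=\lceil\lg n\rceil,\qquad H=\ell+1-\lg s. \tag{1}$$
Then $s=\Theta(\lg^{5.5}n)$ and $2n/s\le2^H<4n/s$.

The active elements are distributed into **buckets**. Between insertions, each bucket has at least $s/2$ and fewer than $s$ elements. Hence there are at most $2m/s$ buckets.

The first $2m$ cells of $B$ form the **segment memory** $S[0..2m-1]$. Each bucket owns a *segment* $S[p..p+s-1]$, where $p$ is a multiple of $s$. Segments are allocated from left to right, and there are enough for all buckets.

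A bucket with $c$ elements and segment starting at $p$ has a **representative** with three fields:

- a *key* cell, holding a minimum element of the bucket;
- the *address* $a=p+c$, stored in $\ell$ bits of $V$ (note that $0<a\le2m<2^\ell$);
- a *cache line* of $O(\lg^3n)$ cells and bits.

Between insertions, $a$ determines both $c=a\bmod s$ and $p=a-c$. The $c-1$ elements other than the key belong in $S[p+1..a-1]$, in no particular order, but some may still be waiting in the cache line. The cell $S[p]$ is reserved for the key.

Section 2.6 implements the following two operations so that *the cache line is empty whenever the address is a multiple of $s/2$*.

- $\mathrm{append}(x)$ adds $x$ to the bucket, increments the address, and reports whether the new address is a multiple of $s$.
- $\mathrm{flush}$, used only during extraction, moves the waiting elements to their cells of $S$ in $O(\lg^3n)$ time.

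We reserve $2^H$ positions $R_0,\dots,R_{2^H-1}$ for representatives. They take $O(2^H\lg^3n)=O(n/\lg^2n)$ cells and bits, which fit in the remaining $m$ cells of $B$ and in $V$. A position is either *occupied* or *free*. A free position holds only buffer elements and zero bits, and is recognized by its zero address. Testing a position, or exchanging the contents of two positions, takes $O(\lg^3n)$ time.

### 2.2 The Tree of Representatives

Position $0$ always holds the first bucket, whose key is a minimum of all the active elements. We view positions $1,\dots,2^H-1$ as a perfect binary tree numbered in in-order. Leaves have height $1$ and the root has height $H$. The subtree of a node of height $h$ is thus an interval of $2^h-1$ positions.

We maintain two invariants.

- *Ordering invariant:* if $i<j$ are occupied, every element of the bucket at $i$ is $\le$ every element of the bucket at $j$.
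- *Tree invariant:* every leaf is free, and every occupied node other than the root has an occupied parent.

**To search** for an active element $x$, walk from the root to a leaf. Go right if the element in the current key cell is $<x$, and left otherwise. Return the last node $j$ at which the walk went right, or $j=0$ if there is none.

**Lemma 2.1.** *The search makes at most $H$ comparisons and returns an occupied position $j$. Adding $x$ to its bucket preserves the ordering invariant and the minimality of the key. If $u$ is the first free node on the walk, then $u>j$ and positions $j+1,\dots,u$ are all free.*

*Proof.* A free node holds a buffer element, which is $\ge x$. So the walk performs an ordinary search in the binary search tree of occupied nodes, and from $u$ onwards it goes only left. Consequently the key at $j$ is $\le x$, and the keys of all later buckets are $\ge x$. The subtree of $u$ is free by the tree invariant, and its interval begins at $j+1$. ∎

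**To insert** a new bucket directly after the bucket at $j$, create its representative at $u$. The tree invariant survives unless $u$ is a leaf, in which case we rebalance as follows.

Let $\mathrm{size}(w)$ be the number of occupied nodes in the subtree of $w$. Call a node $w$ of height $h$ *crowded* if
$$\mathrm{size}(w)>q_h,\qquad\text{where } q_h=2^{h-1}\Bigl(1-\frac h{2H}\Bigr). \tag{2}$$
The leaf $u$ is crowded because $q_1<1$. The root is not, because $q_H=2^{H-2}\ge n/(2s)\ge2m/s$. Climb from $u$ to the first ancestor $w$ that is not crowded, finding each size by a scan. Then *rebuild* the subtree of $w$ in perfect balance: the middle representative goes to $w$, and those on either side are arranged in the same way in the two child subtrees.

A rebuild needs no stack or extra space. First pack the $z=\mathrm{size}(w)$ representatives, in order, at the left end of the interval. Then, for $r=z,\dots,1$, exchange the $r$th one into its destination. The destination is found with $O(H)$ arithmetic operations, by descending from $w$ along a binary search for $r$ in $1,\dots,z$. Destinations increase with $r$, so each is either the representative's current position or a free position to its right.

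**Lemma 2.2.** *Inserting a bucket restores the tree invariant and takes $O(\lg^5n)$ amortized time.*

*Proof.* Suppose that $w$, of height $h$, is rebuilt. Within its subtree, each child gets at most half the size of its parent. A descendant of height $i<h$ therefore has size at most
$$2^{i-h}q_h=2^{i-1}\Bigl(1-\frac h{2H}\Bigr)\le q_i-\frac{2^i}{4H}. \tag{3}$$
For $i=1$ this is less than $1$, so the leaves are free again.

The climb and the rebuild take $O(2^h\lg^3n)$ time. Just before the rebuild, $w$ had a crowded child $w'$. Consider the period since a proper ancestor of $w'$ was last rebuilt, or since the start if none was. At the beginning of this period, $\mathrm{size}(w')$ obeyed the final bound in (3) with $i=h-1$. During the period it changed only through insertions into the subtree of $w'$. There were thus more than $2^h/(8H)$ such insertions, and we charge each of them $O(H\lg^3n)$.

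Rebuilding $w$ ends the period for $w'$. Hence an insertion is charged at most once for each of the at most $H$ nodes $w'$ on its path, for a total of $O(H^2\lg^3n)$. ∎

### 2.3 Sorting a Bucket

We use a $k$-way merge sort whose state is packed into words, an idea of [KP99].

To merge at most $k$ runs, keep a list of the offsets of their first unmerged elements, ordered by the values of those elements. Build the list by binary insertion. Then repeatedly remove its first entry, swap that element into the next output cell, and binary-insert the next offset of the same run, if there is one. The list takes $O(k\lg s)=O(\sqrt{\lg n}\,\lg\lg n)$ bits, so it fits in $O(1)$ words.

**Lemma 2.3.** *A block of $c\le s$ elements can be exchanged with a disjoint block of $c$ buffer elements so that it arrives sorted, using at most $c\lg s$ comparisons, $O(c)$ moves and $O(ck)$ time.*

*Proof.* Start with runs of length one and make eleven merging passes, alternating between the two blocks. Since $c\le k^{11}$ and eleven is odd, this leaves a single run in the second block. In each pass an element is swapped once, and is inserted once into a list of at most $k-1$ entries. That insertion costs at most $\lg k$ comparisons and $O(k)$ time. Finally, $11\lg k=\lg s$. ∎

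### 2.4 Inserting the Elements

Swap a minimum of $A$ to the front of $A$. Form the first bucket from the first $s/2$ elements: the minimum becomes the key of $R_0$, the others go to $S[1..s/2-1]$, and the address is set to $s/2$. Then process each remaining element $x$ of $A$ as follows.

1. Search for $x$, obtaining $j$.
2. Append $x$ to the bucket at $j$.
3. If its address has reached a multiple of $s$, read the address, call it $p+s$, and *split* the bucket:
   - The cache line is empty, so the elements other than the key fill $S[p+1..p+s-1]$. Apply selection to this block at position $p+s/2$.
   - Retrace the search to find its first free node $u$, and allocate a new segment, starting at $p'$.
   - Swap $S[p+s/2]$ into the key cell at $u$. Swap $S[p+s/2+1..p+s-1]$ into $S[p'+1..p'+s/2-1]$.
   - Set the addresses at $j$ and $u$ to $p+s/2$ and $p'+s/2$. Rebalance if $u$ is a leaf.

A split produces two buckets of $s/2$ elements, each with a minimum as its key and an empty cache line. They are adjacent by Lemma 2.1, and rebuilding preserves order, so the ordering invariant is maintained.

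**Lemma 2.4.** *Apart from at most $m$ appends, inserting all elements takes $mH+O(m)$ comparisons, $O(m)$ moves and $O(m\lg n)$ time.*

*Proof.* Initialization takes $O(m)$ time. The searches in step 1 take at most $mH$ comparisons and $O(mH)$ time, and move nothing. There are at most $2m/s$ splits, and by Lemma 2.2 each takes $O(s+\lg^5n)=O(s)$ amortized time. ∎

### 2.5 Extracting the Elements

At this point $A$ holds only buffer elements. Visit the occupied positions from left to right. For each, read its address $a$, flush its cache line, and swap its key into $S[p]$. Then use Lemma 2.3 to move $S[p..a-1]$ into the next $a-p$ cells of $A$. By the ordering invariant, $A$ ends up sorted, and all buffer elements are back in $B$. Finally, scan $V$ and clear its bits.

**Lemma 2.5.** *Extraction takes $m\lg s+O(m)$ comparisons, $O(m)$ moves and $O(m\lg n)$ time.*

*Proof.* The scans and flushes take $O(2^H\lg^3n+v)=O(m)$ time. The rest follows from Lemma 2.3, since the bucket sizes sum to $m$. ∎

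By (1), $H+\lg s<\lg n+2$. Everything except the appends therefore costs $m\lg n+O(m)$ comparisons and $O(m)$ moves.

### 2.6 Implementing the Cache Lines

Reading a whole address costs $\ell$ comparisons, but incrementing it is cheap. We clear its trailing ones and set the next bit, which also reveals the powers of two that divide the new address. An increment creates just one $1$-bit, and a split or the initialization creates at most $2\ell$. Charging each cleared bit to its creation shows that all increments together take $O(m+\ell m/s)=O(m)$ time.

**The randomized cache line** has $8g$ cells, each with a flag bit, where $g=k^2=\Theta(\lg n)$. When the address is $a$, the line holds $a\bmod g$ elements, in the flagged cells. They belong in the last $a\bmod g$ cells before $S[a]$. Since $g$ divides $s/2$, the line is empty when required. A flush reads $a$ and scans the flags.

The operation $\mathrm{append}(x)$ has three steps.

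1. Probe independent, uniformly random flags until a clear one is found. After $g$ failures, scan for the first clear flag instead.
2. Set that flag, swap $x$ into its cell, and increment the address to $a'$.
3. If $g$ divides $a'$, read $a'$, swap the $g$ flagged elements into $S[a'-g..a'-1]$, and clear their flags.

**Theorem 2.6.** *With randomized cache lines, $A$ is sorted with $m\lg n+O(m+F)$ comparisons, where $F$ is the number of failed random probes. The sort always takes $O(m)$ moves and $O(m\lg n)$ time. Each random probe fails with probability less than $1/8$, conditioned on the entire past.*

*Proof.* Fewer than $g$ of the $8g$ flags are set during step 1, which gives the probability bound. It also shows that a scan in step 1 reads at most $g$ flags, and we charge these to the $g$ preceding failures. Step 3 takes $O(\ell+g)=O(g)$ time and removes $g$ elements from the line. The appends thus take $O(m+F)$ time and $O(m)$ moves, and $F\le gm$ always. Add Lemmas 2.4 and 2.5. ∎

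**The deterministic cache line** depends on an integer $t$ with $2\le t\le\lg^*n-1$. Define
$$b_1=\ell,\qquad b_{i+1}=\lceil3\lg b_i\rceil,$$
stopping at the first index $\tau$ for which $\tau=t$ or $b_\tau\le16$. Since $\lceil3\lg b\rceil<b$ for $b>16$, we have $b_1>\dots>b_\tau$. The sequence takes $O(\lg^*n\cdot\lg\lg n)$ bits and is kept in $O(1)$ words. Put $g_i=2^{b_i}$ for $i\le\tau$, and $g_{\tau+1}=1$.

*Level* $1$ is the segment memory $S$ itself. For $2\le i\le\tau$, level $i$ is a block of $g_i$ cells in the bucket's cache line. These blocks total fewer than $2g_2<4\ell^3$ cells.

For the current address $a$, let $a_i=a-(a\bmod g_i)$, so that $0=a_1\le\dots\le a_{\tau+1}=a$. We maintain the following rule for all $y$ with $p<y<a$:
$$\text{if } a_i\le y<a_{i+1},\text{ the element belonging in } S[y] \text{ is in cell } y\bmod g_i \text{ of level } i. \tag{4}$$
For large $n$, $g_2$ divides $s/2$. So if $a$ is a multiple of $s/2$, then $a_2=a$ and the line is empty, as required. A flush reads $a$ and uses (4) to find the fewer than $g_2$ waiting elements.

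For $\mathrm{append}(x)$, assign $x$ to $S[a]$ and regard its present cell as level $\tau+1$. Increment the address to $a'=a+1$. Then, for $i=\tau,\tau-1,\dots,1$, as long as $g_{i+1}$ divides $a'$:

1. Read the lowest $b_i$ bits of $a'$, which determine $d=(a'-g_{i+1})\bmod g_i$.
2. Swap the $g_{i+1}$ elements of level $i+1$, in order, into level $i$, starting at cell $d$.

To verify (4), note that rounding $a'$ down to a multiple of $g_i$ gives $a'$ if $g_i$ divides $a'$, and $a_i$ otherwise. Inductively, iteration $i$ finds level $i+1$ full, holding the indices $a_{i+1}=a'-g_{i+1}\le y<a'$. It extends the range held by level $i$ from $[a_i,a_{i+1})$ to $[a_i,a')$. If $g_i$ divides $a'$, level $i$ is now full and the next iteration empties it. Otherwise the loop stops, and (4) holds for $a'$.

**Theorem 2.7.** *With deterministic cache lines, $A$ is sorted with $m\lg n+O(m\lg^{(t)}n)$ comparisons, $O(tm)$ moves and $O(m\lg n)$ time.*

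*Proof.* During appends, an element enters each level at most once, so it is swapped at most $\tau\le t$ times. Entering level $\tau$ costs $b_\tau$ comparisons. Entering level $i<\tau$ costs $b_i$ comparisons, shared among $g_{i+1}\ge b_i^3$ elements. The $b_i$ are distinct positive integers, so apart from increments the number of comparisons per element is at most
$$b_\tau+\sum_{i<\tau}\frac1{b_i^2}<b_\tau+2.$$
The arithmetic in the appends is proportional to their comparisons and moves.

It remains to show that $b_\tau\le16\lg^{(t)}n$. Because $t<\lg^*n$, we have $\lg^{(i)}n>1$ for all $i\le t$. This settles the case $b_\tau\le16$. Otherwise $\tau=t$, and we use induction from $b_1\le16\lg n$:
$$b_{i+1}\le1+3\lg\bigl(16\lg^{(i)}n\bigr)=13+3\lg^{(i+1)}n\le16\lg^{(i+1)}n.$$
Add Lemmas 2.4 and 2.5. ∎

## 3 Sorting In-Place

We obtain $V$ and $B$ from the input by a simplified form of the reduction in [FG05]. If $n$ is below the constant required in Section 2, we use heapsort.

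**The bit vector.** Use selection twice to bring the $v$ smallest elements to the left end of the array and the $v$ largest to the right end. Heapsort both ends, obtaining $x_1\le\dots\le x_v$ and $y_1\le\dots\le y_v$. This takes $O(n)$ time.

If $x_v=y_1$, all elements in between are equal and the array is sorted. Otherwise $x_i<y_i$ for every $i$, and we let bit $i$ be $1$ exactly when these two elements are exchanged. One comparison reads the bit and one swap flips it. Whenever $V$ is zero, both ends are in their final order.

**The buffer.** Let $r$ be the length of the unsorted part, initially $n-2v$. While $r>v$, do the following.

1. Put $m=\lfloor r/4\rfloor$, and use selection to bring the $m$ smallest elements of the unsorted part to its front.
2. Sort them by Section 2, with the next $3m$ elements as $B$. They are now in their final positions, so remove them from the unsorted part.

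For large $n$ we have $v/5\le r/5\le m\le n/4$, so Section 2 applies. Once $r\le v$, heapsort the remainder in $O(n)$ time.

Each round reduces $r$ to at most $4r/5$, so the selections take $O(n)$ time in total. The whole algorithm therefore takes $O(n)$ time outside its calls to Section 2, and the sizes $m$ of those calls sum to at most $n$.

**Theorem 3.1.** *There is a randomized in-place algorithm that, on every input of $n$ elements, sorts with $n\lg n+O(n)$ comparisons with probability at least $1-2^{-n}$. It always sorts correctly, with $O(n)$ moves and $O(n\lg n)$ comparisons and arithmetic operations.*

*Proof.* Sum Theorem 2.6 over all calls, and let $F$ now count the failed random probes of the entire run. It suffices to show that $\Pr[F\ge n]\le2^{-n}$.

At most $n$ probes succeed, since there are at most $n$ appends. So if $F\ge n$, at least $n$ of the first $2n$ probes fail. For any fixed set of $n$ probe numbers, the probability that all these probes are made and fail is at most $8^{-n}$, by the conditional bound in Theorem 2.6. Hence
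$$\Pr[F\ge n]\le\binom{2n}{n}8^{-n}\le2^{-n}.\qquad∎$$

**Theorem 3.2.** *For every integer $t$ with $2\le t\le\lg^*n-1$, a deterministic in-place algorithm sorts $n$ elements with $n\lg n+O(n\lg^{(t)}n)$ comparisons, $O(tn)$ moves and $O(n\lg n)$ arithmetic operations in the worst case.*

*Proof.* Sum Theorem 2.7 over all calls. ∎

## 4 Concluding Remarks

The two algorithms differ only in how they append an element to a bucket. Everything else is deterministic and costs $n\lg n+O(n)$ comparisons and $O(n)$ moves. We chose the parameters to keep the proof short and have not optimized the constants.

Two questions from [XC26] remain open: whether $n\lg n+O(n)$ comparisons and $O(n)$ moves can be achieved together in the worst case, and whether a stable in-place algorithm can come close to these bounds.
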